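\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of the Whitney extension theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chang proved that Whitney fields of order $m$ on a compact subset of $\R^n$ can be extended by a linear operator of norm at most $C_m n^{5m/2}$. We give a short, self-contained proof, which also improves the bound to $C_m n^m$. The extension is the limit of a one-line recursion. The proof uses neither Whitney cubes nor any earlier extension theorem.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $m\ge0$, $n\ge1$ and a nonempty compact set $E\subset\R^n$. Let $C^m(\R^n)$ be the Banach space of functions with bounded continuous derivatives up to order $m$, with norm
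\[
\|F\|_{C^m}=\sup\{|\partial^\alpha F(x)|: x\in\R^n,\ |\alpha|\le m\}.
\]
A \emph{Whitney field} is a family $f=(P_a)_{a\in E}$ of polynomials of degree at most $m$. Consider the quantities
\begin{equation}\label{eq:data}
|\partial^\alpha P_a(a)|
\quad\text{and}\quad
\frac{|\partial^\alpha(P_a-P_b)(a)|}{|a-b|^{m-|\alpha|}}
\qquad(a\in E,\ b\in E\setminus\{a\},\ |\alpha|\le m).
\end{equation}
We write $f\in C^m(E)$ if both are bounded and the second tends to $0$ uniformly as $|a-b|\to0$. The norm $\|f\|_{C^m(E)}$ is the supremum of all these quantities. We write $F|_E=f$ if $\partial^\alpha F(a)=\partial^\alpha P_a(a)$ for all $a\in E$ and $|\alpha|\le m$. These are the spaces and norms of \cite{Chang}.

Let $\|f\|_*$ be the same supremum with the Euclidean distance $|a-b|$ replaced by $|a-b|_1=\sum_i|a_i-b_i|$. Since $|a-b|\le|a-b|_1$, we have $\|f\|_*\le\|f\|_{C^m(E)}$.

\begin{theorem}\label{thm:main}
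There is a linear operator $T:C^m(E)\to C^m(\R^n)$ such that, for every $f\in C^m(E)$, we have $(Tf)|_E=f$, the function $Tf$ is $C^\infty$ on $\R^n\setminus E$, and
\[
\|Tf\|_{C^m}\le C_m\,n^m\,\|f\|_*\le C_m\,n^m\,\|f\|_{C^m(E)} .
\]
The constant $C_m$ depends only on $m$.
\end{theorem}

\subsection*{Previous results}
The extension theorem is due to Whitney \cite{Whitney}. Its standard proof \cite[Chapter VI]{Stein} gives a bound exponential in $n$. Chang \cite{Chang} obtained the polynomial bound $C_m n^{5m/2}\|f\|_{C^m(E)}$. To our knowledge this is the best previous bound for general $m$, and his is the only previous proof of a polynomial one. It is the bound quoted in \cite{CFI} and in the recent paper \cite{KZ}.

Other constructions are known in related settings. Bru\`e, Di Marino and Stra \cite{BDS} treat Lipschitz and $C^1$ extension from doubling sets. Kratsios and Zimmermann \cite{KZ} give a closed formula for higher-order jets on finite sets, but it is nonlinear and their bound is exponential in $n$.

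\subsection*{What is new}
The main contribution is a simpler proof. Chang starts from the Whitney cube decomposition, estimates a normalized partition of unity made of thin cutoffs, and tracks the constants through Stein's proof. He then averages the resulting operators over translates of the dyadic grid. This last step needs a periodicity lemma, a moment estimate for the overlap of the cubes, and Glaeser's $C^{m,\omega}$ extension theorem.

We need none of these steps. At each scale we cut a neighborhood of $E$ into finitely many disjoint pieces and mollify their indicator functions. The results form a partition of unity without any normalization, and we never have to count overlaps. We use this partition to correct, near $E$, the function built at the previous scale. The corrected functions form a Cauchy sequence in $C^m(\R^n)$, so differentiability at the points of $E$ needs no separate argument.

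Sections \ref{sec:lemmas} and \ref{sec:proof} contain the whole proof, including that of the classical extension theorem for $E$. The exponent $m$ in place of $5m/2$, and the smaller norm $\|f\|_*$, come at no extra cost. We do not claim that the exponent $m$ is optimal.

\subsection*{Sources of the ideas}
Mollifying indicator functions is a standard way to make cutoffs \cite[\S1.4]{Hormander}. Averaging was used to avoid exponential losses by Johnson, Lindenstrauss and Schechtman \cite{JLS} for Lipschitz extension, and by Chang for the present problem. Estimating the total variation of a partition of unity, rather than its multiplicity, is the idea behind the gentle partitions of Lee and Naor \cite{LN}; see also \cite{BDS}.

\section{Two lemmas}\label{sec:lemmas}

From now on all distances and balls refer to $|\cdot|_1$. Put $d(x)=\min_{a\in E}|x-a|_1$. Fix a smooth function $\eta\ge0$ on $\R$, supported in $[-1,1]$, with $\int\eta=1$. Choose $K=K(m)\ge1$ such that $\int|\eta^{(i)}|\le K^i$ for $0\le i\le m$, and put
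\[
L=Kn .
\]

\begin{lemma}\label{lem:partition}
For every $r>0$ there are points $a_1,\dots,a_N\in E$ and functions $\theta_0,\dots,\theta_N\in C^\infty(\R^n)$ with $\sum_{j=0}^N\theta_j=1$ such that
\begin{enumerate}
\item[(i)] $\theta_0=0$ on $\{d<r\}$;
\item[(ii)] $|x-a_j|_1\le4r$ whenever $j\ge1$ and $x\in\supp\theta_j$;
\item[(iii)] $\sum_{j=0}^N|\partial^\beta\theta_j|\le(L/r)^{|\beta|}$ on $\R^n$ for $|\beta|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover the compact set $\{d\le2r\}$ by finitely many open balls of radius $3r$ with centers $a_1,\dots,a_N\in E$. Assign each point of this set to the first ball that contains it. This partitions the set into Borel sets $A_1,\dots,A_N$. Let $A_0=\{d>2r\}$, and define
\[
\theta_j=\phi*\mathbf 1_{A_j},
\qquad\text{where}\quad
\phi(x)=\prod_{i=1}^n\frac nr\,\eta\Big(\frac{nx_i}{r}\Big).
\]
The function $\phi$ has integral $1$ and is supported in $[-r/n,r/n]^n\subset\{|x|_1\le r\}$. This gives $\sum_j\theta_j=1$, (i) and (ii). Since $A_0,\dots,A_N$ partition $\R^n$,
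\[
\sum_j|\partial^\beta\theta_j(x)|
\le\sum_j\int_{A_j}|\partial^\beta\phi(x-z)|\,dz
=\prod_{i=1}^n\Big(\frac nr\Big)^{\beta_i}\int_\R|\eta^{(\beta_i)}|
\le\Big(\frac Lr\Big)^{|\beta|}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:taylor}
Let $s>0$, and let $Q$ be a polynomial of degree at most $m$ with $|\partial^\alpha Q(a)|\le Ms^{m-|\alpha|}$ for all $|\alpha|\le m$. If $|x-a|_1\le s$, then $|\partial^\alpha Q(x)|\le eMs^{m-|\alpha|}$ for all $|\alpha|\le m$.
\end{lemma}

\begin{proof}
Expanding $\partial^\alpha Q$ about $a$ gives
\[
|\partial^\alpha Q(x)|
\le Ms^{m-|\alpha|}\sum_\beta\frac{|(x-a)^\beta|}{s^{|\beta|}\,\beta!}
=Ms^{m-|\alpha|}\,e^{|x-a|_1/s}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection*{The construction}
For $k\ge0$ put $r_k=5^{-k}$ and $U_k=\{d<r_k\}$. Given $f=(P_a)\in C^m(E)$, define smooth, compactly supported functions by
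\begin{equation}\label{eq:recursion}
F_0=0,\qquad
F_k=\theta_0F_{k-1}+\sum_{j\ge1}\theta_jP_{a_j}\quad(k\ge1).
\end{equation}
At step $k$, the $a_j$ and $\theta_j$ are those of Lemma \ref{lem:partition} with $r=r_k$. They do not depend on $f$, so $F_k$ is linear in $f$. We will set $Tf=\lim_k F_k$.

By (ii), $F_{k+1}=F_k$ on the open set $\{d>4r_{k+1}\}$, which contains the complement of $U_k$. Hence
\begin{equation}\label{eq:frozen}
F_l=F_k\ \text{ near every point outside }U_k,\qquad l\ge k\ge0 .
\end{equation}

By homogeneity we may assume $\|f\|_*\le1$. Let
\[
\omega(s)=\sup\bigg\{\frac{|\partial^\alpha(P_a-P_b)(a)|}{|a-b|_1^{\,m-|\alpha|}}:\ a,b\in E,\ 0<|a-b|_1\le s,\ |\alpha|\le m\bigg\},
\]
with $\sup\emptyset=0$. Then $\omega$ is nondecreasing, $\omega\le1$, and $\omega(s)\to0$ as $s\to0$. So the sequence
\[
\eps_0=e(8L)^m,\qquad \eps_k=\eps_0\,\omega(8r_k)\quad(k\ge1)
\]
is nonincreasing and tends to $0$.

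\subsection*{The estimate}
Everything follows from the next lemma. The idea is that step $k$ discards $F_{k-1}$ on $U_k$ and changes nothing outside $U_{k-1}$. Thus at any point at most two consecutive steps matter, and errors do not accumulate.

\begin{lemma}\label{lem:key}
Let $l\ge k\ge0$, let $x\in U_k$, and let $a$ be a point of $E$ nearest to $x$. Then
\[
|\partial^\alpha(F_l-P_a)(x)|\le20^m\eps_k\qquad\text{for all }|\alpha|\le m .
\]
\end{lemma}

\begin{proof}
Keep $x$ and $a$ fixed. For a smooth function $u$ and an integer $i\ge0$, put
\[
[u]_i=\max_{|\alpha|\le m}\,(L/r_i)^{m-|\alpha|}\,|\partial^\alpha u(x)| .
\]
Then $|\partial^\alpha u(x)|\le[u]_i$ for $|\alpha|\le m$, and $[u]_{i+1}\le5^m[u]_i$.

Consider the $a_j$ and $\theta_j$ of step $i\ge1$. Suppose that $u_0,\dots,u_N$ are smooth, and that $[u_j]_i\le M$ for every $j$ with $x\in\supp\theta_j$. Leibniz's rule and (iii) give, for $|\alpha|\le m$,
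\[
\Big|\partial^\alpha\Big(\sum_j\theta_ju_j\Big)(x)\Big|
\le\sum_{\beta\le\alpha}\binom\alpha\beta\Big(\frac L{r_i}\Big)^{|\beta|}M\Big(\frac{r_i}L\Big)^{m-|\alpha|+|\beta|}
=2^{|\alpha|}M\Big(\frac{r_i}L\Big)^{m-|\alpha|}.
\]
Thus $[\sum_j\theta_ju_j]_i\le2^mM$. We apply this to
\[
F_i-P_a=\theta_0\,(F_{i-1}-P_a)+\sum_{j\ge1}\theta_j\,(P_{a_j}-P_a).
\]
If $j\ge1$ and $x\in\supp\theta_j$, then $|x-a|_1\le|x-a_j|_1\le4r_i$, so $|a-a_j|_1\le8r_i$. Lemma \ref{lem:taylor} with $s=8r_i$ and $M=\omega(8r_i)$ then gives $[P_{a_j}-P_a]_i\le\eps_i$. Therefore
\begin{equation}\label{eq:step}
[F_i-P_a]_i\le2^m\max\big\{\eps_i,\ [F_{i-1}-P_a]_i\big\}\qquad(i\ge1).
\end{equation}
If $x\in U_i$, then $x\notin\supp\theta_0$ by (i), so the second entry of the maximum can be omitted:
\begin{equation}\label{eq:inside}
[F_i-P_a]_i\le2^m\eps_i\qquad\text{if }x\in U_i .
\end{equation}
This holds for $i=0$ too, because Lemma \ref{lem:taylor} with $s=M=1$ gives $[P_a]_0\le eL^m$.

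If $x\in U_l$, the lemma follows from \eqref{eq:inside} with $i=l$. Otherwise $x\in U_i\setminus U_{i+1}$ for some $i$ with $k\le i<l$. Then $F_l=F_{i+1}$ near $x$ by \eqref{eq:frozen}, and \eqref{eq:step} and \eqref{eq:inside} give
\[
[F_{i+1}-P_a]_{i+1}\le2^m\max\{\eps_{i+1},\ 5^m2^m\eps_i\}\le20^m\eps_k .\qedhere
\]
\end{proof}

\subsection*{The limit}
Let $l\ge k\ge0$. On $U_k$, apply Lemma \ref{lem:key} to both $F_l$ and $F_k$. Outside $U_k$, use \eqref{eq:frozen}. We obtain
\[
\|F_l-F_k\|_{C^m}\le2\cdot20^m\eps_k .
\]
Hence $F_k$ converges in $C^m(\R^n)$ to a function $Tf$, which depends linearly on $f$. Taking $k=0$ gives the norm bound
\[
\|Tf\|_{C^m}\le2\cdot20^m\eps_0=2e\,(160K)^m\,n^m .
\]
If $x\in E$, then $x$ lies in every $U_k$ and is its own nearest point. Lemma \ref{lem:key} with $l=k\to\infty$ gives $\partial^\alpha Tf(x)=\partial^\alpha P_x(x)$ for $|\alpha|\le m$. So $(Tf)|_E=f$.

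Finally, by \eqref{eq:frozen}, $Tf$ equals the smooth function $F_k$ on the open set $\{d>r_k\}$. These sets cover $\R^n\setminus E$, so $Tf$ is $C^\infty$ there. This proves Theorem \ref{thm:main}. \qed

\section{Two complements}

\subsection*{An explicit constant}
One can take $C_m=2e\,(160(m+1))^m$. Indeed, let $\delta=1/(m+1)$ and $g=(2\delta)^{-1}\mathbf 1_{[-\delta,\delta]}$. Following \cite[\S1.3]{Hormander}, let $\eta$ be the convolution of $m$ copies of $g$ with a smooth probability density supported in $[-\delta,\delta]$. The derivative of $g$ is a measure of total variation $1/\delta$. Differentiating $i\le m$ of the copies of $g$ once each gives $\int|\eta^{(i)}|\le\delta^{-i}$. So $K=m+1$ is admissible.

\subsection*{Comparison with the best extension}
If $G\in C^m(\R^n)$ is any function with $G|_E=f$, then
\[
\|Tf\|_{C^m}\le2C_m\,n^m\,\|G\|_{C^m}.
\]
The corresponding factor in \cite{Chang} is of order $n^{7m/2}$. To prove the inequality, let $a\ne b$ be points of $E$, let $|\alpha|\le m$, and put $q=m-|\alpha|$. Taylor's theorem for $\partial^\alpha G$ at $b$ gives
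\[
|\partial^\alpha(P_a-P_b)(a)|
\le2\|G\|_{C^m}\sum_{|\beta|=q}\frac{|(a-b)^\beta|}{\beta!}
=2\|G\|_{C^m}\frac{|a-b|_1^{\,q}}{q!}.
\]
Also $|\partial^\alpha P_a(a)|\le\|G\|_{C^m}$ for all $a\in E$. Hence $\|f\|_*\le2\|G\|_{C^m}$, and Theorem \ref{thm:main} applies.

\begin{thebibliography}{9}

\bibitem{BDS}
E.~Bru\`e, S.~Di Marino and F.~Stra,
\emph{Linear Lipschitz and $C^1$ extension operators through random projection},
J. Funct. Anal. \textbf{280} (2021), no.~4, 108868.

\bibitem{CFI}
J.~Carruth, A.~Frei-Pearson and A.~Israel,
\emph{The norm of linear extension operators for $C^{m-1,1}(\R^n)$},
arXiv:2109.03770.

\bibitem{Chang}
A.~Chang,
\emph{The Whitney extension theorem in high dimensions},
Rev. Mat. Iberoam. \textbf{33} (2017), no.~2, 623--632; arXiv:1508.01779.

\bibitem{Hormander}
L.~H\"ormander,
\emph{The Analysis of Linear Partial Differential Operators I},
Springer, 1983.

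\bibitem{JLS}
W.~B. Johnson, J.~Lindenstrauss and G.~Schechtman,
\emph{Extensions of Lipschitz maps into Banach spaces},
Israel J. Math. \textbf{54} (1986), 129--138.

\bibitem{KZ}
A.~Kratsios and P.~Zimmermann,
\emph{A computationally-efficient closed-form $C^{s,1}$-extension formula},
arXiv:2610.12239 (2026).

\bibitem{LN}
J.~R. Lee and A.~Naor,
\emph{Extending Lipschitz functions via random metric partitions},
Invent. Math. \textbf{160} (2005), 59--95.

\bibitem{Stein}
E.~M. Stein,
\emph{Singular Integrals and Differentiability Properties of Functions},
Princeton University Press, 1970.

\bibitem{Whitney}
H.~Whitney,
\emph{Analytic extensions of differentiable functions defined in closed sets},
Trans. Amer. Math. Soc. \textbf{36} (1934), 63--89.

\end{thebibliography}

\end{document}
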